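\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{D}[Th]{Definition}
\newtheorem{E}[Th]{Example}
\newtheorem{R}[Th]{Remark}

\newcommand{\fB}{\mathfrak B}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}

\begin{document}
\title[The Mazurkiewicz Theorem for Bernstein Classes]{A Short Proof of the
Mazurkiewicz Theorem for Bernstein Classes of Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Brudnyi proved that a generic map into an analytic submanifold of $\RR^N$ or
$\CC^N$, with coordinates in a commutative Banach algebra, belongs to certain
classes of quasianalytic type. We derive this theorem from one integral formula
and the lower semicontinuity of two functionals. The proof needs weaker
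hypotheses on the scale and weight functions, and these hypotheses are optimal.
We also give short proofs of the accompanying Markushevich type theorems and of
the basic properties of the classes.
\end{abstract}

\maketitle

\section{Introduction}
Let $\FF$ be $\RR$ or $\CC$, let $A$ be a Banach space over $\FF$, and let
$V_0\subsetneq V_1\subsetneq\cdots$ be finite-dimensional subspaces whose union
$V$ is dense in $A$. Given a Banach space $B\ne\{0\}$ and a reasonable crossnorm
$\alpha$ on $A\otimes B$ (see \cite{R}), we write $Z:=A\hat\otimes_\alpha B$ for
the completed tensor product and put
\[
E_n(x):=\operatorname{dist}(x,V_n\otimes B),\qquad x\in Z.
\]

\begin{D}[\cite{Br}]
A \emph{weight function} is a summable function $\kappa:\NN\to(0,\infty)$. A
\emph{scale function} is a nonincreasing function $\varphi:\NN\to(0,\infty)$
tending to $0$. The associated \emph{first} and \emph{second Bernstein classes}
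are
\[
\fB^*_\kappa:=\Bigl\{x\in Z:\prod_{n=1}^\infty E_n(x)^{\kappa(n)}=0\Bigr\},
\qquad
\fB_\varphi:=\Bigl\{x\in Z:\varliminf_{n\to\infty}E_n(x)^{\varphi(n)}<1\Bigr\}.
\]
\end{D}

For polynomial approximation in $Z=C[0,1]$, the choices $\varphi_0(n)=1/n$ and
$\kappa_0(n)=1/n^2$ give the quasianalytic classes of Bernstein \cite{B} and
Beurling \cite{Be}. Two classical theorems show that the Bernstein class is
large.\smallskip

\noindent (1) (Mazurkiewicz \cite{Ma}) \emph{The complement of $\fB_{\varphi_0}$
in $C[0,1]$ is meager.}\smallskip

\noindent (2) (Markushevich \cite{M})
\emph{$C[0,1]=\fB_{\varphi_0}+\fB_{\varphi_0}$.}\smallskip

\noindent Ple\'sniak noticed that (1) implies (2), and developed the theory in
several variables; see \cite{P2} and \cite[Sect.\,1]{Br}.

Brudnyi \cite[Th.\,2.14, 2.15]{Br} extended (1) to maps into an analytic
submanifold $X\subset\FF^N$, and (2) to maps into a Lie group. The first of these
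extensions is our main subject. Its difficulty is that maps with coordinates in
$V$ need not be dense among maps into $X$. In \cite{Br} they are replaced by maps
$r\circ p$, where $p\in V^N$ and $r$ is an analytic retraction onto $X$. That
proof, the only earlier one known to us, expands $r$ on Weil polyhedra and
introduces auxiliary Bernstein classes based on the nonlinear families
$\{r\circ p\}$. It then compares these with the original classes, by a change of
scale for $\fB_\varphi$ and by a separate summation for $\fB^*_{\kappa_0}$.

We keep the maps $r\circ p$ and dispense with the other steps. Each class
contains the set where a lower semicontinuous functional equals $+\infty$. It is
therefore enough to know that $E_n(r\circ p)$ decays exponentially for each
single $p$, with no control of the constants. This decay is read off from the
Cauchy--Fantappi\`e formula with a section taking values in $V^N$. The same
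formula supplies all the functional calculus we need. Apart from textbook facts,
the only result quoted in this proof is the existence of $r$, which \cite{Br}
also quotes.

Section~2 contains the statements and an example showing their sharpness.
Section~3 treats the basic properties of the classes. The main theorem,
Theorem~\ref{main}, is proved in subsection~\ref{s:main}, which uses only
Lemma~\ref{baire} from the earlier proofs. We do not revisit the estimates of
graphs and level sets in \cite[Sect.\,2.3]{Br}.

\section{Main Results}
\subsection{Basic Properties}
The next two statements are Theorems 2.2 and 2.5 of \cite{Br}.

\begin{Th}\label{second}
\begin{itemize}
\item[(1)] Every class $\fB_\varphi$ is comeager in $Z$.
\item[(2)] The union of all classes $\fB_\varphi$ is $Z$, and their intersection
is $V\otimes B$. No countable family of them covers $Z$.
\item[(3)] For scale functions $\varphi_1,\varphi_2,\dots$ there are scale
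functions $\varphi_{lb},\varphi_{ub}$ with
$\fB_{\varphi_{lb}}\subset\fB_{\varphi_i}\subset\fB_{\varphi_{ub}}$ for all $i$.
\item[(4)] $\fB_{\varphi'}\subset\fB_\varphi$ if and only if $\varphi'/\varphi$
is bounded. Hence
$\fB_{\varphi^2}\subsetneq\fB_\varphi\subsetneq\fB_{\sqrt\varphi}$.
\end{itemize}
\end{Th}

A weight function $\kappa$ determines the scale function
$\sigma_\kappa(n):=\sum_{i\ge n}\kappa(i)$.

\begin{Th}\label{first}
\begin{itemize}
\item[(1)] $\fB_{\sigma_\kappa}\subsetneq\fB^*_\kappa$, and
$\fB_{\sigma_\kappa}$ is the largest second Bernstein class contained in
$\fB^*_\kappa$.
\item[(2)] $\fB^*_{\kappa_1}=\fB^*_{\kappa_2}$ if and only if
$\fB_{\sigma_{\kappa_1}}=\fB_{\sigma_{\kappa_2}}$.
\item[(3)] Every class $\fB_\varphi$ has the form $\fB_{\sigma_\kappa}$.
\item[(4)] $\fB^*_\kappa$ is the intersection of the classes $\fB_\varphi$ with
$\sum_n\kappa(n)/\varphi(n)<\infty$.
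\end{itemize}
\end{Th}

\subsection{Markushevich and Mazurkiewicz type theorems}
We begin with \cite[Th.\,2.12]{Br}.

\begin{Th}\label{linear}
Let $\varphi$ be a scale function. Then $Z=\fB_\varphi+\fB_\varphi$. If $Z$ is a
unital Banach algebra, then every invertible element of $Z$ is a product $x_1x_2$
of invertible elements with $x_1^{\pm1},x_2^{\pm1}\in\fB_\varphi$.
\end{Th}

For the rest of this subsection, $A$ is a semisimple commutative unital complex
Banach algebra, viewed as an algebra of functions on its maximal ideal space
$M_A$. We assume that
\[
1\in V\qquad\text{and}\qquad V_i\cdot V_j\subset V_{i+j}\quad\text{for all }i,j.
\]
For $\FF=\CC$ put $A_\FF:=A$ and $V_{n,\FF}:=V_n$. For $\FF=\RR$ we also assume
that $A$ and all $V_n$ are closed under complex conjugation, and
$A_\FF,V_{n,\FF}$ denote their subspaces of real functions. Let
$V_\FF:=\bigcup_nV_{n,\FF}$.

Bernstein classes are now taken in $Z=A_\FF\otimes\FF^N=A_\FF^N$, with respect to
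the subspaces $V_{n,\FF}^N$. They do not depend on the choice of a norm on this
product. For $X\subset\FF^N$ let
\[
X(A_\FF):=\{g\in A_\FF^N:\ g(M_A)\subset X\}.
\]
The norm of $A$ dominates the supremum norm, so $X(A_\FF)$ is open if $X$ is open
and closed if $X$ is closed. If $X$ is closed in an open set, then $X(A_\FF)$ is
the intersection of an open and a closed set, and so is completely metrizable.

\begin{Th}\label{main}
Let $X$ be a closed $\FF$-analytic submanifold of a domain $U\subset\FF^N$. If
$\FF=\CC$, assume that $U$ is exhausted by polynomially convex compact sets.
\begin{itemize}
\item[(a)] If $\varphi$ is a scale function with $\sup_n n\varphi(n)=\infty$,
then $\fB_\varphi\cap X(A_\FF)$ is comeager in $X(A_\FF)$.
\item[(b)] If $\kappa$ is a weight function with $\sum_n n\kappa(n)=\infty$, then
$\fB^*_\kappa\cap X(A_\FF)$ is comeager in $X(A_\FF)$.
\end{itemize}
\end{Th}

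This contains \cite[Th.\,2.14]{Br}. Part (a) of that theorem is the case
$n\varphi(n)\to\infty$. Its part (b) concerns
$\fB^*_{\kappa_0}\cap\fB_{\tilde\varphi}\cap X(A_\FF)$ with
$\tilde\varphi(n)=(1+\ln n)/n$, which is the intersection of two of the comeager
sets above. In the same way, the next result contains \cite[Th.\,2.15]{Br}.

\begin{Th}\label{lie}
Suppose in addition that the manifold $X$ is an $\FF$-analytic Lie group. Then
$X(A_\FF)$ is a topological group under pointwise operations. If $S$ is the
intersection of at most countably many of the sets in Theorem~\ref{main}, then
every $g\in X(A_\FF)$ is a product $g_1g_2$ with $g_1^{\pm1},g_2^{\pm1}\in S$.
\end{Th}

\begin{E}
The conditions on $\varphi$ and $\kappa$ in Theorem~\ref{main} cannot be
weakened. Let $A$ be the disk algebra, let $V_n$ consist of the polynomials of
degree at most $n$, and let
\[
X:=\{(z,w)\in\CC^2:\ z(z-1)w=1\}.
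\]
If $n\varphi(n)$ is bounded, or if $\sum n\kappa(n)<\infty$, then $\fB_\varphi$,
respectively $\fB^*_\kappa$, lies in $\fB_{\varphi_0}$ by part (4) of
Theorem~\ref{second} or \ref{first}. So it suffices to show that
$\fB_{\varphi_0}\cap X(A)$ is meager in $X(A)$.

Let $(f,h)$ belong to this set. For some $\rho<1$ and infinitely many $n$ there
are $p_n,q_n\in V_n$ within $\rho^n$ of $f,h$. The polynomial $1-p_n(p_n-1)q_n$
has degree at most $3n$ and is $O(\rho^n)$ on the unit disk. Hence it is
$O(\rho^nR^{3n})$ on $\{|z|\le R\}$ for $R>1$. Choose $R>1$ with $\rho R^3<1$.
Then $p_n$ omits $0$ and $1$ on that disk for large $n$, and by Montel's theorem
$f$ extends holomorphically to $\{|z|<R\}$.

The functions that extend past the closed unit disk form a $\sigma$-compact,
hence meager, subset of $A$. Since $(f,h)\mapsto f$ is a homeomorphism of $X(A)$
onto a nonempty open subset of $A$, the claim follows.
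\end{E}

\section{Proofs of Results of Subsection~2.1}
For $n\ge1$ put $u_n(x):=\max\{0,-\ln E_n(x)\}\in[0,\infty]$. This sequence is
nondecreasing and tends to $\infty$, and the definitions become
\begin{equation}\label{log}
x\in\fB_\varphi\iff\varlimsup_{n\to\infty}\varphi(n)u_n(x)>0,\qquad
x\in\fB^*_\kappa\iff\sum_n\kappa(n)u_n(x)=\infty .
\end{equation}
The category argument, which goes back to \cite{Ma}, takes the following form.

\begin{Lm}\label{baire}
Let $Y\subset Z$. If $\sup_n\varphi(n)u_n$ is infinite on a dense subset of $Y$,
then $\fB_\varphi\cap Y$ is comeager in $Y$. The same holds for
$\sum_n\kappa(n)u_n$ and $\fB^*_\kappa\cap Y$.
\end{Lm}
\begin{proof}
Each $u_n:Z\to[0,\infty]$ is continuous, so either functional $F$ is lower
semicontinuous. The sets $\{F>k\}\cap Y$, $k\in\NN$, are therefore open and dense
in $Y$. Their intersection lies in the corresponding class by \eqref{log} and the
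monotonicity of $u_n$ in $n$.
\end{proof}

The rest of this section is not needed for Theorem~\ref{main}. For a reasonable
crossnorm, the slice maps $a^*\otimes\mathrm{Id}$ and $\mathrm{Id}\otimes b^*$
have norms at most $\|a^*\|$ and $\|b^*\|$. This has two consequences. First,
$V_n\otimes B$ is the range of a bounded projection, so all $u_n(x)$ are finite
exactly when $x\notin V\otimes B$. Second,
$E_n(a\otimes b)=\operatorname{dist}(a,V_n)$ when $\|b\|=1$.

Bernstein's lethargy theorem \cite[Sect.\,2.5]{T} says that every positive
nonincreasing sequence tending to $0$ has the form $\operatorname{dist}(a,V_n)$
for some $a\in A$. Thus, as in \cite{Br}, \emph{every nondecreasing unbounded
sequence in $[0,\infty)$ equals $(u_n(x))$ for some $x\in Z$.} Below we write
$u_n$ for $u_n(x)$.

\subsection{Proof of Theorem \ref{second}}
(1) Apply Lemma~\ref{baire} with $Y=Z$ and the dense subset $V\otimes B$.

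(4) Sufficiency is clear from \eqref{log}. Suppose $\varphi'/\varphi$ is
unbounded. Following \cite{Br}, choose $n_1<n_2<\cdots$ and $x\in Z$ with
\begin{equation}\label{step}
\varphi(n_k)\le2^{-k}\varphi'(n_k),\qquad
u_n=1/\varphi'(n_k)\quad\text{for }n_k\le n<n_{k+1}.
\end{equation}
Then $\varphi'(n_k)u_{n_k}=1$, while $\varphi(n)u_n\le2^{-k}$ on the $k$th block.
So $x\in\fB_{\varphi'}\setminus\fB_\varphi$.

(3) Take $\varphi_{lb}(n):=\min_{i\le n}\varphi_i(n)$ and
$\varphi_{ub}:=\sum_i2^{-i}\varphi_i/\varphi_i(1)$, and use (4).

(2) Any $x$ lies in $\fB_\varphi$ for $\varphi(n):=(1+\min\{n,u_n\})^{-1}$.
Elements of $V\otimes B$ lie in every class, whereas $x\notin V\otimes B$ is not
in $\fB_\varphi$ for $\varphi(n):=(1+u_n)^{-2}$. A countable union of classes
lies in $\fB_{\varphi_{ub}}\subsetneq\fB_{\sqrt{\varphi_{ub}}}$, so it is not
$Z$. \qed

\subsection{Proof of Theorem \ref{first}}
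(1) Write $\sigma:=\sigma_\kappa$. If $\sum\kappa(n)u_n<\infty$, then
$\sigma(n)u_n\le\sum_{i\ge n}\kappa(i)u_i\to0$. Hence
$\fB_\sigma\subset\fB^*_\kappa$.

To see that the inclusion is strict, choose $n_k$ with
$\sigma(n_{k+1})\le\sigma(n_k)/4$ and take $u_n=1/(k\sigma(n_k))$ for
$n_k\le n<n_{k+1}$. This sequence is nondecreasing and unbounded. On the $k$th
block, $\sigma(n)u_n\le1/k$ and $\sum\kappa(n)u_n\ge3/(4k)$. So
$x\in\fB^*_\kappa\setminus\fB_\sigma$.

If $\fB_{\varphi'}\not\subset\fB_\sigma$, take $x\in\fB_{\varphi'}$ as in
\eqref{step} with $\varphi=\sigma$. The $k$th block contributes at most $2^{-k}$
to $\sum\kappa(n)u_n$, so $\fB_{\varphi'}\not\subset\fB^*_\kappa$.

(2) The ``only if'' part follows from (1). Conversely, for $x\notin V\otimes B$,
rearranging a series of nonnegative terms gives
\[
\sum_{n\ge1}\kappa(n)u_n
=\sigma_\kappa(1)u_1+\sum_{n\ge2}\sigma_\kappa(n)(u_n-u_{n-1}).
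\]
If $\fB_{\sigma_{\kappa_1}}=\fB_{\sigma_{\kappa_2}}$, then $\sigma_{\kappa_1}$
and $\sigma_{\kappa_2}$ are comparable by Theorem~\ref{second}\,(4). So the
series for $\kappa_1$ and $\kappa_2$ diverge together.

(3) The function $\psi(n):=(1+1/n)\varphi(n)$ is strictly decreasing and
comparable to $\varphi$. Take $\kappa(n):=\psi(n)-\psi(n+1)$.

(4) If $x\notin\fB_\varphi$, then $u_n\le C/\varphi(n)$. When
$\sum\kappa(n)/\varphi(n)<\infty$, this gives $x\notin\fB^*_\kappa$. Conversely,
for $x\notin\fB^*_\kappa$ put
\[
t_n:=\sum_{i\ge n}\kappa(i)(1+u_i),\qquad \varphi(n):=\frac{\sqrt{t_n}}{1+u_n}.
\]
Then $\varphi$ is a scale function and $x\notin\fB_\varphi$. As in the Abel--Dini
theorem,
$\sum\kappa(n)/\varphi(n)=\sum(t_n-t_{n+1})/\sqrt{t_n}\le2\sqrt{t_1}$. \qed

\section{Proofs of Theorems \ref{linear}, \ref{main} and \ref{lie}}
\subsection{Proof of Theorem \ref{linear}}\label{s:group}
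We use Ple\'sniak's argument, as in \cite{Br}. Let $S$ be a comeager subset of a
completely metrizable topological group $G$, and put $T:=S\cap S^{-1}$. For
$g\in G$ the comeager sets $T$ and $gT$ meet. Hence $g=g_1g_2$ with
$g_1^{\pm1},g_2^{\pm1}\in S$. By Theorem~\ref{second}\,(1), this applies with
$S=\fB_\varphi\cap G$ both to the additive group of $Z$ and to its open group of
invertible elements. \qed

\subsection{Proof of Theorem \ref{main}}\label{s:main}
Write $\langle s,z\rangle:=\sum_js_jz_j$ and
\[
\omega(s):=\sum_{j=1}^N(-1)^{j-1}s_j\,
ds_1\wedge\dots\wedge\widehat{ds_j}\wedge\dots\wedge ds_N
\wedge d\zeta_1\wedge\dots\wedge d\zeta_N .
\]
Let $D\subset\CC^N$ be a bounded open set, not necessarily connected, with smooth
boundary $\Gamma$. Let $f$ be holomorphic near $\overline D$, let $w\in D$, and
let $s:\Gamma\to\CC^N$ be smooth with $\langle s(\zeta),\zeta-w\rangle\ne0$. The
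Cauchy--Fantappi\`e formula of Leray \cite{L} states that
\begin{equation}\label{CF}
f(w)=c_N\int_\Gamma
\frac{f(\zeta)\,\omega(s)}{\langle s(\zeta),\zeta-w\rangle^{N}},
\end{equation}
where $c_N$ depends only on $N$.

For completeness we recall the standard proof. The integrand does not change when
$s$ is multiplied by a nonvanishing function, so we may assume
$\langle s,\zeta-w\rangle=1$. This equation defines a complex $(2N-1)$-manifold
in $(\zeta,s)$-space, on which $f\omega$ is holomorphic of top degree and hence
closed. By Stokes' theorem we may deform $s$ linearly to
$(\bar\zeta-\bar w)/|\zeta-w|^2$ and then replace $\Gamma$ by a small sphere
$|\zeta-w|=\varepsilon$. One more use of Stokes' theorem turns the integral into
$N\varepsilon^{-2N}\int_{|\zeta-w|<\varepsilon}f\,d\bar\zeta\wedge d\zeta$. By
the mean value property, this is a fixed nonzero multiple of $f(w)$.

\begin{Lm}\label{key}
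Let $\Omega\subset\FF^N$ be open and let $f:\Omega\to\FF$ be $\FF$-analytic. Then
$g\mapsto f\circ g$ maps $\Omega(A_\FF)$ continuously into $A_\FF$. If
$g\in\Omega(A_\FF)\cap V_\FF^N$, then $E_n(f\circ g)\le Ce^{-cn}$ for all $n$,
with constants $C,c>0$ depending on $f$ and $g$.
\end{Lm}
\begin{proof}
First let $\FF=\CC$. Fix $g\in\Omega(A)$ and an open set $D$ with smooth boundary
$\Gamma$ such that $g(M_A)\subset D\Subset\Omega$.

For $\zeta\in\Gamma$, no maximal ideal contains all the elements $\zeta_j-g_j$.
So $\langle b,\zeta-g\rangle=1$ for some $b\in A^N$. Since $V$ is dense, some
$b\in V^N$ satisfies $\|1-\langle b,\zeta-g\rangle\|<1/2$, and the same $b$ works
for nearby $\zeta$. This inequality is convex in $b$. A finite smooth partition
of unity $\{\chi_l\}$ on $\Gamma$ therefore gives a map
$q(\zeta)=\sum_l\chi_l(\zeta)b^l$, with $b^l\in V^N$, such that
\[
y(\zeta,h):=1-\langle q(\zeta),\zeta-h\rangle\qquad\text{satisfies}\qquad
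\max_{\zeta\in\Gamma}\|y(\zeta,h)\|<\tfrac12
\]
for $h=g$. This inequality and the inclusion $h(M_A)\subset D$ persist for all
$h$ in a neighbourhood of $g$ in $A^N$. We claim that for such $h$
\begin{equation}\label{series}
f\circ h=c_N\sum_{k=0}^\infty\binom{N+k-1}{k}
\int_\Gamma f(\zeta)\,y(\zeta,h)^k\,\omega(q),
\end{equation}
where $\omega(q)$ is a form with coefficients in $A$.

Indeed, the $k$th term has norm $O\bigl((k+1)^{N-1}2^{-k}\bigr)$, uniformly in
$h$. So the series converges in $A$, and its sum is
$c_N\int_\Gamma f\,(1-y)^{-N}\omega(q)$. The value of this element at a point
$\xi\in M_A$ is the right side of \eqref{CF} with $w=h(\xi)$ and
$s(\zeta)=q(\zeta)(\xi)$, that is, $f(h(\xi))$. This proves \eqref{series}. In
particular $f\circ h\in A$. It depends continuously on $h$, because each term
does and the convergence is uniform.

Now let $g\in V^N$ and take $h=g$. Choose $m\ge1$ such that $V_m$ contains $1$
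and the coordinates of $g$ and of all $b^l$. Then $y(\zeta,g)\in V_{2m}$, and the
coefficients of $\omega(q)$ lie in $V_{Nm}$. Hence the $k$th term of
\eqref{series} lies in $V_{(2k+N)m}$, and
\[
E_n(f\circ g)\le C'\sum_{k:\,(2k+N)m>n}(k+1)^{N-1}2^{-k}\le Ce^{-cn}.
\]

If $\FF=\RR$, extend $f$ holomorphically to a neighbourhood of $\Omega$ in
$\CC^N$ and apply the complex case. The function $f\circ g$ is real, so it lies
in $A_\RR$. The projection $\operatorname{Re}:A\to A_\RR$ is bounded by the
closed graph theorem, and it maps $V_n$ onto $V_{n,\RR}$. So restricting to real
approximants changes only the constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There is an $\FF$-analytic retraction $r:\Omega\to X$ of an open set
$\Omega\subset\FF^N$ containing $X$. For $\FF=\RR$, take the nearest point
projection of a tubular neighbourhood; it is analytic by the analytic inverse
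function theorem. For $\FF=\CC$, the exhaustion makes $U$ holomorphically convex,
so $X$ is a Stein manifold. By the Docquier--Grauert theorem (\cite{DG}; see also
\cite[Ch.\,VIII, Sect.\,C]{GR}), a Stein submanifold of $\CC^N$ is a holomorphic
retract of an open neighbourhood.

Let $g\in X(A_\FF)$. The space $V_\FF$ is dense in $A_\FF$ (for $\FF=\RR$,
because $\operatorname{Re}$ is bounded). So there are
$p_j\in\Omega(A_\FF)\cap V_\FF^N$ with $p_j\to g$. Apply Lemma~\ref{key} to the
coordinates of $r$. It shows that the maps $r\circ p_j$ belong to $X(A_\FF)$,
converge to $r\circ g=g$, and satisfy
\[
u_n(r\circ p_j)\ge\delta_jn\qquad\text{for some $\delta_j>0$ and all large }n.
\]
Thus $\sup_n\varphi(n)u_n$ in case (a), and $\sum_n\kappa(n)u_n$ in case (b), is
infinite on a dense subset of $X(A_\FF)$. Lemma~\ref{baire} completes the proof.
\end{proof}

\begin{R}
The first assertion of Lemma~\ref{key} belongs to the classical functional
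calculus of Shilov, Arens and Calder\'on \cite{AC}. Constructing that calculus
from smooth solutions of $\langle q(\zeta),\zeta-g\rangle=1$ is an idea of
Waelbroeck; see \cite{W} and \cite[Ch.\,I, \S4]{Bo}. We have only taken an
approximate solution in $V^N$ and counted degrees. The second assertion is an
estimate of Bernstein--Walsh type, and it replaces \cite[Lm.\,4.1]{Br}. For
related work, see \cite{P1} on superpositions of quasianalytic functions and
\cite{GK} on approximation rates of inverses in Banach algebras.
\end{R}

\subsection{Proof of Theorem \ref{lie}}
With $r$ as above, the maps $(z,w)\mapsto r(z)\cdot r(w)$ and
$z\mapsto r(z)^{-1}$ are analytic extensions of the group operations to
$\Omega\times\Omega$ and $\Omega$. By Lemma~\ref{key}, the pointwise operations
preserve $X(A_\FF)$ and are continuous on it. So $X(A_\FF)$ is a completely
metrizable topological group. The set $S$ is comeager in it by
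Theorem~\ref{main}, and the argument of subsection~\ref{s:group} applies. \qed

\end{document}
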